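\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\textup{i}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Asymptotics of the Lorentzian spin foam vertex]
{Stationary points at infinity and asymptotics of the Lorentzian spin foam vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for non-degenerate boundary data the large spin asymptotics of the Lorentzian EPRL
vertex, and of its extension to timelike tetrahedra, receives no contribution from infinity or from
the boundary of the integration domain. This was conjectured by Kami\'nski, Kisielowski and Sahlmann,
and it was the last assumption in the Regge asymptotic formula for non-degenerate 4-simplices with
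spacelike triangles. For degenerate data describing 4-simplices with null tetrahedra, infinity does
contribute: there are no stationary points, and yet the Regge formula holds with the usual power of
the spins. On a graph with eight nodes, infinity contributes even for non-degenerate data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Recoupling coefficients of Lie groups acquire a geometric meaning at large spins. Ponzano and Regge
\cite{PR} observed that the $6j$-symbol of $SU(2)$ oscillates with the discrete gravitational action
of a Euclidean tetrahedron. Roberts \cite{Ro} proved their formula by applying the stationary phase
method to an integral over a compact manifold.

In four-dimensional quantum gravity the role of the $6j$-symbol is played by the vertex amplitude of
Engle, Pereira, Rovelli and Livine (EPRL) \cite{EPRL}. It is an integral over four copies of
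$SL(2,\C)$ of ten matrix elements of the principal series, and it describes a 4-simplex bounded by
spacelike tetrahedra. Timelike tetrahedra were added by Conrady and Hnybida \cite{CH}. Convergence of
such integrals was established in \cite{BB,EP,K,HKL}.

The link between this amplitude and gravity is the formula of Barrett, Dowdall, Fairbairn, Hellmann
and Pereira \cite{B}. When all spins are multiplied by $\lambda\to\infty$, the data of a Lorentzian
4-simplex give two stationary points, whose contributions are of order $\lambda^{-12}$ and oscillate
with the Regge action. This formula was tested numerically in \cite{DFSS}. The analysis of stationary
points was extended to timelike tetrahedra by Kami\'nski, Kisielowski and Sahlmann \cite{KKS}, and to
general graphs in \cite{DS}.

However, the integration domain is not compact, and for timelike tetrahedra it also has a finite
boundary. Therefore stationary points need not determine the asymptotics. This was pointed out in
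\cite{KKS}, where the main theorem is stated under two assumptions: non-degeneracy of the Hessian, and
absence of contributions from the boundary and from infinity. The second one is conjectured there for
non-degenerate boundary data. It is also suggested in \cite[Section 3.1.1]{KKS} that such
contributions appear for special degenerate data and may have a physical meaning. Kami\'nski and
Sahlmann \cite{KS} removed the first assumption for non-degenerate 4-simplices and listed the second
as open.

In this paper we prove the conjecture, for a class of graphs containing the dual graphs of all simple
4-polytopes (Section \ref{loc}). We then confirm the suggestion about degenerate data. We attach
ordinary coherent states to a Lorentzian 4-simplex with spacelike triangles whose facets are
spacelike, timelike or null, but not all null, and derive one asymptotic formula \eqref{main} for all
these cases. If there is a null facet, the integral has no stationary points and the whole expansion
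comes from infinity. Null polyhedra were quantized in \cite{SZ}, but to our knowledge they have not
been found in the EPRL vertex before. Finally, Section \ref{ex} shows that the conjecture does not
extend to arbitrary graphs.

We use integration by parts along the Lie algebra, in the manner of Nelson and Venkatesh \cite{NV},
and the compactification of $PSL(2,\C)$ by $\CP^3$, the simplest case of \cite{DP}. We do not
consider timelike triangles, and we do not compute the leading coefficients beyond showing that they
are non-zero.

\section{Coherent $SL(2,\C)$ spin networks}

Let $G=SL(2,\C)$ and $\sigma=\diag(1,-1)$. We write $e_0,e_1$ for the standard basis of $\C^2$ and
put $[\xi,\eta]=\xi_0\eta_1-\xi_1\eta_0$. For a $2\times2$ matrix $M$, let $\|M\|$ be the
Hilbert--Schmidt norm and $\wt M=\tr M-M$ the adjugate, so that $[M\xi,\eta]=[\xi,\wt M\eta]$. We fix
the real Barbero--Immirzi parameter $\gamma$ and set
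\[
\ell(w)=\operatorname{Im}\big((1+\ii\gamma)w\big),\qquad
\chi_j(t)=e^{2\ii j\ell(\log t)}=(t/|t|)^{2j}|t|^{2\ii\gamma j},\quad 2j\in\mathbb Z.
\]

The principal series representation $(j,\gamma j)$ acts on functions of $z\in\C^2\setminus0$ with
$f(tz)=|t|^{-2}\chi_j(t)f(z)$ by the rule $(gf)(z)=f(g^{-1}z)$. The invariant scalar product
\[
\langle f,f'\rangle=\frac1\pi\int_\C\overline{f(1,x)}f'(1,x)\,d^2x
\]
equals the mean of $\bar ff'$ over the unit sphere. Let $\|f\|_\infty$ be the supremum of $|f|$ on
this sphere. If $g$ has singular values $e^{\pm r/2}$, then
\begin{equation}\label{Xi}
|\langle f,gf'\rangle|\le\|f\|_\infty\|f'\|_\infty\,\Xi(g),\qquad
\Xi(g)=\int_0^1\frac{dt}{te^r+(1-t)e^{-r}}=\frac r{\sinh r}.
\end{equation}
The extremal weight vectors of spin $j$ for the subgroups $SU(2)$ ($\kappa=1$) and $SU(1,1)$
($\kappa=-1$) are \cite[Section 2.5]{KKS}
\begin{equation}\label{psi}
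\psi^\kappa_j(z)=\sqrt{2j+\kappa}\;|z_0|^{-2}\chi_j(z_0)
\big(1+\kappa|z_1/z_0|^2\big)_+^{-1-\kappa j+\ii\gamma j},
\end{equation}
where the subscript means that the function is zero when the bracket is not positive.

Let $\Gamma$ be a 3-edge-connected graph without loops or multiple links, with nodes $1,\dots,n$. The
4-simplex corresponds to the complete graph with $n=5$. \emph{Boundary data} consist of spins
$j_{ab}=j_{ba}\in\frac12\mathbb Z_{>0}$ on the links, with an integer sum at each node, signs
$\kappa_a$, and matrices $u_{ab}\in G$ such that
\begin{equation}\label{u}
u_{ab}^\dagger R_au_{ab}=\pm R_a,\qquad R_a=\diag(1,\kappa_a).
\end{equation}
For an integer $\lambda\ge2$ the amplitude is
\begin{equation}\label{A}
\A(\lambda)=\int_{G^{n-1}}\prod_{a<b}P_{ab}\;dg_2\cdots dg_n,\qquad
P_{ab}=\big\langle g_au_{ab}\psi^{\kappa_a}_{\lambda j_{ab}},\,
g_bu_{ba}\psi^{\kappa_b}_{\lambda j_{ab}}\big\rangle,
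\end{equation}
where $g_1=1$. Products and sums over pairs always run over links. The EPRL model has all
$\kappa_a=1$. In \cite{B,KKS} an invariant bilinear form replaces the scalar product. The two differ
by an antilinear intertwiner exchanging highest and lowest weight vectors, which only relabels the
$u_{ab}$ and changes the overall normalization and phase.

By \cite[Theorem 2]{K}, for a 3-edge-connected graph the product over links of
$(\cosh r_{ab})^{-1+\tau}$, with $r_{ab}=r(g_a^{-1}g_b)$, is integrable for some $\tau>0$. Hence
\begin{equation}\label{int}
\int_{G^{n-1}}\prod_{a<b}\Xi(g_a^{-1}g_b)\;dg_2\cdots dg_n<\infty,
\end{equation}
and \eqref{A} converges absolutely.

The face normals are encoded in the matrices $B_{ab}=\operatorname{sgn}(b-a)\,u_{ab}\sigma u_{ab}^{-1}$.
These are exactly the traceless matrices with $B_{ab}^2=1$ and $B_{ab}R_a$ Hermitian. We denote by
$\xi^\pm_{ab}$ the column of $u_{ab}$ on which $B_{ab}$ has the eigenvalue $\pm1$. A node $a$ is
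\emph{non-degenerate} if $B_{ab}\ne\pm B_{ac}$ for $b\ne c$. Since $\xi^\pm_{ab}$ are orthogonal for
the form $R_a$, this means that no two of the $B_{ab}$ have a common eigenvector. The data are
non-degenerate if all nodes are. This is weaker than the condition of \cite{KKS} that any three
normals at a node be independent.

The stationary points of \cite{B,KKS} are given by the closure conditions
\begin{equation}\label{clos}
\sum_bj_{ab}B_{ab}=0
\end{equation}
and the gluing equations
\begin{equation}\label{glue}
B_{ab}M_{ab}+M_{ab}B_{ba}=0,
\end{equation}
where $M_{ab}=g_a^{-1}g_b$. We shall also use \eqref{glue} for matrices of rank one. In that case the
image of $M_{ab}$ is an eigenline of $B_{ab}$, and its kernel is an eigenline of $B_{ba}$.

\section{A uniform bound for matrix elements}

For a traceless matrix $X$ put
\[
T_Xf=\frac d{dt}\,e^{tX}f\Big|_{t=0}+\ii j\,\ell(\tr\sigma X)f .
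\]
Let $\eta(z_1/z_0)$ be a smooth cutoff function equal to 1 near zero. In Appendix \ref{appA} we show
that for $\|X\|\le1$ and $j>N+1$
\begin{equation}\label{T}
\|T_X^N\psi^\kappa_j\|_\infty\le C_Nj^{(N+1)/2},\qquad
\|(1-\eta)\psi^\kappa_j\|_\infty\le Ce^{-cj},\quad c>0.
\end{equation}
By \eqref{Xi} and \eqref{int}, the second inequality allows us to multiply any of the states
$\psi$ in \eqref{A} by $\eta$ with an exponentially small error. So \emph{the finite boundary
$|z_0|=|z_1|$ does not contribute to the asymptotics, for any boundary data.}

To control infinity we need a bound uniform on the whole group. Let $M=g/\|g\|$, let $Y$ be a matrix
of norm one, and let $X$, $X'$ be the traceless parts of $MY$, $YM$. Then $\|X\|,\|X'\|\le1$ and
$Xg=gX'$. Unitarity gives, for $f,f'$ of class $C^1$,
\[
\langle T_Xf,gf'\rangle+\langle f,gT_{X'}f'\rangle=-\ii jD\,\langle f,gf'\rangle,\qquad
D=\ell\big(\tr((\sigma M-M\sigma)Y)\big).
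\]
We can choose $Y$ so that $|D|\ge\|\sigma M-M\sigma\|$. Iterating, we get
\[
(-\ii jD)^N\langle\psi^\kappa_j,g\psi^{\kappa'}_j\rangle
=\sum_{k=0}^N\binom Nk\langle T_X^k\psi^\kappa_j,\,gT_{X'}^{N-k}\psi^{\kappa'}_j\rangle .
\]
Now \eqref{Xi} and \eqref{T} yield, for all $g\in G$ and $j>N+1$,
\begin{equation}\label{bound}
|\langle\psi^\kappa_j,g\psi^{\kappa'}_j\rangle|\le C_N\,j\,\Xi(g)
\Big(1+\sqrt j\;\frac{\|\sigma g-g\sigma\|}{\|g\|}\Big)^{-N}.
\end{equation}

We apply this to $g=u_{ab}^{-1}M_{ab}u_{ba}$, for which
$\sigma g-g\sigma=u_{ab}^{-1}(B_{ab}M_{ab}+M_{ab}B_{ba})u_{ba}$. The fixed factors $u$ change the
norms and $\Xi$ by bounded factors. Put
\[
\delta=\max_{a<b}\frac{\|B_{ab}M_{ab}+M_{ab}B_{ba}\|}{\|M_{ab}\|}.
\]
Then \eqref{bound} and \eqref{int} give, for every $\varepsilon>0$,
\begin{equation}\label{tail}
\int_{\delta\ge\varepsilon}\prod_{a<b}|P_{ab}|\;dg_2\cdots dg_n=O(\lambda^{-\infty}).
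\end{equation}

The same device applies to \eqref{clos}. As a functional of the states, the integral \eqref{A} is
bounded by a constant times the product of their supremum norms. It is invariant when $e^{tX}$ acts
on all the states $u_{ab}\psi$ at one node $a$. Hence the sum over $b$ of the insertions of
$T_{u_{ab}^{-1}Xu_{ab}}$ multiplies the functional by
$-\ii\lambda\,\ell(\tr X\sum_bj_{ab}B_{ab})$. Each insertion costs $O(\sqrt\lambda)$ by \eqref{T}, so
iteration shows that \emph{$\A(\lambda)=O(\lambda^{-\infty})$ if closure fails at some node.} From
now on we assume \eqref{clos}.

\section{Absence of contributions from infinity}\label{loc}

By \eqref{tail}, it remains to see whether $\delta$ can tend to zero at infinity. Call a non-empty
proper set $S$ of nodes \emph{null} if there are $h_a\in G$, $a\in S$, with two properties. First,
$h_a^{-1}h_b$ solves \eqref{glue} on the links inside $S$. Second, the matrices $h_aB_{ac}h_a^{-1}$,
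taken over all links with $a\in S$ and $c\notin S$, have a common eigenvector.

Suppose that $\delta\to0$ along a sequence leaving every compact subset of $G^{n-1}$. We pass to a
subsequence such that, for all pairs of nodes, $g_a^{-1}g_b$ either converges or tends to infinity,
and $g_a^{-1}g_b/\|g_a^{-1}g_b\|$ has a limit $\mu_{ab}$. On links these limits satisfy
\eqref{glue}. We may also assume that the largest of the norms $\|g_a^{-1}g_b\|$ is always attained
at the same pair $p,q$. This norm tends to infinity.

Let $S$ be the set of nodes $a$ for which $g_p^{-1}g_a$ has a limit $h_a$. It contains $p$ but not
$q$. For $c\notin S$, maximality gives
\[
\mu_{qp}\mu_{pc}=\lim\frac{g_q^{-1}g_c}{\|g_q^{-1}g_p\|\,\|g_p^{-1}g_c\|}=0 .
\]
So all these $\mu_{pc}$ have the same image, the line $L=\ker\mu_{qp}$. For a link $ac$ leaving $S$,
the image of $\mu_{ac}$ is $h_a^{-1}L$, and it is an eigenline of $B_{ac}$. Thus $S$ is null.
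Exchanging $p$ and $q$, we obtain a second null set, disjoint from $S$.

Consequently, \emph{if there are no two disjoint null sets, then the solutions of \eqref{glue} form
a compact, possibly empty, subset of $G^{n-1}$, and for each of its neighbourhoods $\mathcal U$}
\begin{equation}\label{local}
\int_{G^{n-1}\setminus\mathcal U}\prod_{a<b}|P_{ab}|\;dg_2\cdots dg_n=O(\lambda^{-\infty}).
\end{equation}
Indeed, $\delta$ is then bounded below outside $\mathcal U$.

Now let the data be non-degenerate, and let $\Gamma$ be \emph{locally connected}, that is, let the
neighbours of each node span a connected subgraph. At most one link leaves a null set $S$ from any of
its nodes. So if $a\in S$ is adjacent to $b\notin S$, every common neighbour of $a$ and $b$ lies in
$S$. By local connectedness, all neighbours of $b$ lie in $S$. Since $\Gamma$ is connected, this then
holds for every $b\notin S$. All links at such a node would leave any set that contains it and is
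disjoint from $S$, so no such set is null.

We have proved that \emph{estimate \eqref{local} holds for all non-degenerate boundary data on a
locally connected graph.} The graph of the 4-simplex is locally connected, as is the dual graph of
any simple 4-polytope. Together with the remark after \eqref{T}, this establishes the conjecture of
\cite{KKS}.

\section{Stationary phase at infinity}\label{sp}

We next evaluate the local contributions, in a form that also covers points at infinity. Divide the
nodes into clusters $V_0,\dots,V_k$, $k\ge0$, such that $1\in V_0$ and exactly four links leave each
$V_i$ with $i\ge1$. For $a\in V_i$ write
\[
g_a=M_a/\sqrt{\zeta_i},\qquad M_a=K_ih_a,\qquad \zeta_i=\det K_i .
\]
Here $K_0=1$, $h_a\in G$, and $h_a=1$ for one node of each cluster, which for $V_0$ is node 1. The
integrand of \eqref{A} is even in each $g_a$. Taking $K_i$ up to a factor, we can therefore regard
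\eqref{A} as an integral over
\[
\mathcal Y=(\CP^3)^k\times(G/{\pm1})^{n-1-k}.
\]
We work with local holomorphic representatives of $K_i$ and $h_a$. The invariant holomorphic 3-form on
$G/{\pm1}\subset\CP^3$ is the contraction of $d^4K/(\det K)^2$ with the Euler vector field. So the Haar
measure is $\prod_i|\zeta_i|^{-4}$ times a smooth positive density on $\mathcal Y$.

For a link inside a cluster put $M_{ab}=h_a^{-1}h_b$ and $s_{ab}=1$. For a link between $V_i$ and
$V_l$, $i\neq l$, put $M_{ab}=\wt M_aM_b$ and $s_{ab}=\sqrt{\zeta_i}\sqrt{\zeta_l}$. Then
$g_a^{-1}g_b=M_{ab}/s_{ab}$, and
\begin{equation}\label{cancel}
\prod_{a<b}|s_{ab}|^2=\prod_i|\zeta_i|^4 .
\end{equation}
We call $y\in\mathcal Y$ a \emph{solution} if all $M_{ab}$ are non-zero at $y$ and satisfy
\eqref{glue}. It is \emph{simple} if the differential of the system \eqref{glue} is injective at $y$.

For $a<b$ let $m=u_{ab}^{-1}M_{ab}u_{ba}$. Equation \eqref{glue} says that $m_{01}=m_{10}=0$. We
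denote the diagonal entries by $\alpha^-_{ab}=m_{00}$ and $\alpha^+_{ab}=m_{11}$, so that
\begin{equation}\label{alpha}
\alpha^\ep_{ab}=\ep\,[\xi^\ep_{ab},M_{ab}\xi^\ep_{ba}].
\end{equation}
Between different clusters this equals $\ep\,[M_a\xi^\ep_{ab},M_b\xi^\ep_{ba}]$. Fix a solution $y$,
choose on each link a sign $\ep_{ab}=\ep_{ba}$ with $\alpha_{ab}^{\ep_{ab}}(y)\ne0$, and set
\begin{equation}\label{W}
W=\sum_{a<b}\ep_{ab}\,j_{ab}\log\big(\alpha_{ab}^{\ep_{ab}}/s_{ab}\big).
\end{equation}

We claim that a local branch of $W$ is holomorphic at $y$. Suppose that $\zeta_i(y)=0$, and let $ab$
be a link leaving $V_i$, with $a\in V_i$. The image of $M_{ab}$ is $\ker M_a=h_a^{-1}\ker K_i$. It is
an eigenline of $B_{ab}$, and its eigenvalue is $-\ep_{ab}$, because $M_a\xi_{ab}^{\ep_{ab}}\ne0$. We
conjugate \eqref{clos} by $h_a$ and sum over $a\in V_i$. The inner links cancel by \eqref{glue}.
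Applying the remaining sum to $\ker K_i$, we find
\begin{equation}\label{balance}
\sum_{a\in V_i,\ b\notin V_i}\ep_{ab}\,j_{ab}=0 .
\end{equation}
Hence $\log\zeta_i$ drops out of \eqref{W}, as claimed.

By homogeneity and unitarity, a matrix element has the two representations
\begin{align*}
\langle\psi_j^\kappa,(m/s)\psi_j^{\kappa'}\rangle
&=|s|^2\chi_j(s)\int_\C\overline{\psi_j^\kappa(mz)}\,\psi_j^{\kappa'}(z)\,\frac{d^2x}\pi\\
&=|s|^2\chi_j(s)^{-1}\int_\C\overline{\psi_j^\kappa(z)}\,\psi_j^{\kappa'}(\wt mz)\,\frac{d^2x}\pi,
\qquad z=(1,x).
\end{align*}
Near $y$ we use the first one if $\ep_{ab}=-1$ and the second if $\ep_{ab}=1$. We insert a cutoff
$\eta(x)$ with small support, which causes an exponentially small error in \eqref{A}. With this
choice the integrands stay smooth where $\det m=0$. Indeed, by \eqref{psi} the first one is
$\chi_j(m_{00})^{-1}e^{j\varphi}$ times the normalization constants and a smooth positive function
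independent of $j$, where
\begin{align*}
\varphi={}&-2\ii\,\ell\Big(\log\Big(1+\frac{m_{01}x}{m_{00}}\Big)\Big)
-(\kappa+\ii\gamma)\log(1+\kappa|x'|^2)\\
&-(\kappa'-\ii\gamma)\log(1+\kappa'|x|^2),\qquad
x'=\frac{m_{10}+m_{11}x}{m_{00}+m_{01}x}.
\end{align*}
The second is obtained from it by complex conjugation and the replacements $m\to\wt m$,
$\kappa\leftrightarrow\kappa'$.

By \eqref{cancel}, the factors $|s|^2$ cancel the singularity of the Haar measure. So the contribution
of a small neighbourhood of $y$, cut off smoothly, equals
\[
\prod_{a<b}\sqrt{(2\lambda j_{ab}+\kappa_a)(2\lambda j_{ab}+\kappa_b)}\int e^{\lambda\Phi}\,d\mu,
\qquad \Phi=2\ii\,\ell(W)+\sum_{a<b}j_{ab}\varphi_{ab}.
\]
Here $d\mu$ is a smooth compactly supported density in the variables of $\mathcal Y$ and the
$x_{ab}$. It is independent of $\lambda$ and positive at $(y,0)$. We have $\operatorname{Re}\Phi\le0$,
and each $\varphi_{ab}$ vanishes to second order at $(y,0)$. So this point is stationary exactly when
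$dW(y)=0$.

Suppose that $dW(y)=0$ and that $y$ is simple. We show that the Hessian $H=H_1+\ii H_2$ of $\Phi$,
with $H_1,H_2$ real, is non-degenerate. As in \cite[Lemma 1]{KS}, the equation $Hv=0$ gives
$H_1(\bar v,v)=0$. Since $H_1\le0$, we get $H_1v=0$ and then $H_2v=0$, so $v$ may be taken real. The
quadratic part of $\operatorname{Re}\varphi$ is $-|x|^2-|x'|^2$. Therefore $dx(v)=dx'(v)=0$ on every
link, and in the first representation this gives $dm_{10}(v)=0$. Next let $v'$ change only the
variable $x$ of this link. Then
\[
0=H(v,v')=-2\ii j_{ab}\,\ell\big(dm_{01}(v)\,dx(v')/m_{00}\big)
\]
for all $dx(v')\in\C$, so that $dm_{01}(v)=0$. The second representation gives the same two
equations. Simplicity now forces $v=0$.

We recall the stationary phase theorem \cite[Theorem 7.7.5]{H}. If $\operatorname{Re}\Phi\le0$, a
non-degenerate stationary point in $\mathbb R^d$ at which $\operatorname{Re}\Phi=0$ contributes
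$\lambda^{-d/2}e^{\lambda\Phi}$ times an asymptotic series in $1/\lambda$. The first coefficient is a
non-zero multiple of the density at that point. For a graph with $E$ links we have $d=6(n-1)+2E$, and
the prefactor above has order $\lambda^E$. Thus \emph{a simple solution $y$ with $dW(y)=0$, finite or
at infinity, contributes}
\begin{equation}\label{contr}
\lambda^{-3(n-1)}e^{2\ii\lambda\ell(W(y))}\big(c_0+c_1\lambda^{-1}+\cdots\big),\qquad c_0\ne0 .
\end{equation}
Suppose that there are finitely many solutions, all of this kind, and that every sequence with
$\delta\to0$ accumulates at one of them. Then, by \eqref{tail}, $\A(\lambda)$ is the sum of the terms
\eqref{contr} up to $O(\lambda^{-\infty})$.

Finally, consider the variation $M_a\to M_a(1+X)$ with $X$ traceless. At a solution,
$M_{ab}\xi^\ep_{ba}$ is a multiple of $\xi^{-\ep}_{ab}$, so $\log\alpha^\ep_{ab}$ changes by
$\frac\ep2\tr XB_{ab}$. By \eqref{clos}, $dW$ vanishes on all such variations. In particular, $dW=0$
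at every finite solution.

\section{Gluing equations for the complete graph}\label{complete}

Consider the complete graph on $n\ge3$ nodes. Let node 1 be non-degenerate, and let each other node
be non-degenerate or \emph{collinear}, which means that all its $B_{ab}$ equal $\pm\sigma$. We study
\eqref{glue} on $(\CP^3)^{n-1}$, with $M_1=1$ and $M_{ab}=\wt M_aM_b$. For $n=5$ this is the space
$\mathcal Y$ with one-node clusters. Closure is not used in counting the solutions.

The equation of the link $1a$ is linear. It defines a projective line with coordinates
$(t_a^+:t_a^-)$, where
\[
M_a\xi^{-k}_{a1}=t^k_a\,\xi^k_{1a},\qquad k=\pm .
\]
On the product of these lines no $M_{ab}$ vanishes. Otherwise $M_a$ and $M_b$ would have rank one and
the same image, which would be an eigenline of both $B_{1a}$ and $B_{1b}$. So $\delta$ extends
continuously to a neighbourhood of this product. By compactness, every sequence with $\delta\to0$
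accumulates at a point of the product, and hence at a solution. If $\det M_a=0$ at a solution, then
$\ker M_a$ is the image of every $M_{ab}$, and so an eigenline of every $B_{ab}$. Thus $M_a$ is
invertible at non-degenerate nodes.

For $a,b\ne1$ we expand $\xi^\ep_{ab}=\sum_kU_{\ep k}\xi^{-k}_{a1}$ and
$\xi^\ep_{ba}=\sum_lU'_{\ep l}\xi^{-l}_{b1}$, and put $C_{kl}=[\xi^k_{1a},\xi^l_{1b}]$. The equation of
the link $ab$ becomes $Q_+=Q_-=0$, where
\[
Q_\ep=[M_a\xi^\ep_{ab},M_b\xi^{-\ep}_{ba}]=\sum_{k,l}U_{\ep k}\,C_{kl}\,U'_{-\ep,l}\;t^k_at^l_b .
\]
The matrices $U$, $U'$, $C$ are invertible, and $C$ has no zero entries. The matrix $U$ has no zero
entries if $a$ is non-degenerate, and it is diagonal or antidiagonal if $a$ is collinear. The same
holds for $U'$ and $b$. By B\'ezout's theorem, two bilinear forms without a common factor have two
common zeros in $\CP^1\times\CP^1$, counted with multiplicity. If the zeros are distinct, the
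intersection is transversal.

Let $a$ and $b$ be non-degenerate. Then $Q_\pm$ have invertible coefficient matrices, so they are
irreducible and $M_a$ determines $M_b$. They are not proportional, since otherwise the rows of $U$
would be proportional. Hence \emph{non-degenerate data admit at most two solutions, and if there are
two, both are simple.}

For non-degenerate data on the 4-simplex it follows that $\A(\lambda)=O(\lambda^{-\infty})$ when there
is no stationary point. When there are two, or a single simple one, $\A(\lambda)$ is the sum of the
terms \eqref{contr}. This includes the result of \cite{KS} on the Hessian. In particular, the
formulas of \cite{B,KKS} for non-degenerate 4-simplices of Lorentzian, Euclidean and split signature
hold unconditionally. For a single non-simple solution \eqref{local} still holds, but we do not
evaluate the local integral.

Now allow collinear nodes. Suppose that we know two solutions $M$ and $M'$ such that $M_a\ne M'_a$ in
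$\CP^3$ for all $a\ne1$, and $\det M_a=\det M'_a=0$ at collinear nodes. If $a$ and $b$ are collinear,
then $Q_\pm$ are non-zero multiples of $t_a^kt_b^l$ and $t_a^{-k}t_b^{-l}$. If only $a$ is collinear,
then $Q_+=t^k_aL_+(t_b)$ and $Q_-=t_a^{-k}L_-(t_b)$ with non-zero linear forms $L_\pm$. One of our
solutions has $t_a^k=0$ and the other has $t_a^{-k}=0$. So $M_b$ and $M'_b$ are the zeros of the two
forms $L_\pm$, which are therefore not proportional. In all cases $Q_\pm$ have no common factor.
Applying B\'ezout's theorem to each pair, we conclude that \emph{$M$ and $M'$ are the only solutions,
and both are simple.}

\section{Relation to the Regge action}\label{regge}

We identify Minkowski space with Hermitian matrices, so that $N\cdot N'=\frac12\tr N\wt{N'}$ and the
square of $N$ is $N^2=\det N$. Consider a 4-simplex with spacelike triangles whose facet 1 is not
null. Let $\nu_1,\dots,\nu_5$ be the gradients of its barycentric coordinates, up to a common factor.
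Their sum is zero, and any four are independent. The areas of the triangles are proportional to
\begin{equation}\label{areas}
j_{ab}=\sqrt{(\nu_a\cdot\nu_b)^2-\nu_a^2\nu_b^2}>0 .
\end{equation}
We assume that the areas are commensurable and choose the common factor so that these numbers are
admissible spins. Let $N_a$ be a positive multiple of $\nu_a$ with $N_a^2\in\{1,-1,0\}$. Put
$\tau_{ab}=\operatorname{sgn}(N_a\cdot N_b)$, with $\operatorname{sgn}0=1$, and define $F_{ab}$ by
\begin{equation}\label{F}
N_a\wt N_b=N_a\cdot N_b+\rho_{ab}F_{ab},\qquad \rho_{ab}=\sqrt{(N_a\cdot N_b)^2-N_a^2N_b^2}.
\end{equation}
Then $F_{ab}=-F_{ba}$ is a traceless involution, $F_{ab}N_a$ is Hermitian, and $\sum_bj_{ab}F_{ab}=0$.

The boundary data are defined as follows. For a non-null facet we put $\kappa_a=N_a^2$, write
$N_a=\pm v_aR_av_a^\dagger$ with $v_a\in G$, and set $B_{ab}=v_a^{-1}F_{ab}v_a$. This is the usual
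prescription. Such a node is non-degenerate, since $F_{ab}$ represents the bivector $N_a\wedge N_b$ and
any three normals are independent. After a Lorentz transformation we may take $v_1=1$.

For a null facet we take $SU(2)$ coherent states with collinear normals,
\begin{equation}\label{nulldata}
\kappa_a=1,\qquad B_{ab}=\tau_{ab}\,\sigma .
\end{equation}
They satisfy \eqref{clos}, because $\sum_b\tau_{ab}j_{ab}=-\nu_a^2=0$. We again write
$N_a=\pm v_aR_av_a^\dagger$, now with $v_a=p_ae_0^T$ of rank one. Since $\wt N_ap_a=0$, formula
\eqref{F} for the pair $ba$ gives $F_{ab}p_a=\tau_{ab}p_a$. Thus for facets of all types
\begin{equation}\label{Fv}
F_{ab}v_a=v_aB_{ab}.
\end{equation}
Taking the adjugate and the Hermitian conjugate, we see that \eqref{Fv} also holds for
\[
v'_a=R_1\wt v_a^{\,\dagger}R_a,\qquad F'_{ab}=R_1F_{ab}^\dagger R_1 .
\]
This extends the parity transformation of \cite{B}.

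Equation \eqref{Fv} and the antisymmetry of $F_{ab}$ imply \eqref{glue}. So $M_a=v_a$ and
$M'_a=v'_a$ are two solutions. At a null facet the second column of $v_a$ and the first column of
$v'_a$ vanish. At a non-null facet $a\ne1$, proportionality of $v_a$ and $v'_a$ would make $N_a$
proportional to $N_1$. By Section \ref{complete}, these are the only solutions, and they are simple.
If some facet is null, both lie at infinity.

Let us check that $dW=0$. By the end of Section \ref{sp}, we only need to vary $M_a$ at a null facet.
The vectors $\xi_{ab}^{\ep_{ab}}$ all select the non-zero column of $M_a$. By \eqref{alpha} and
\eqref{balance}, $W$ does not depend on the other column. Any variation of the non-zero column comes
from $M_a\to(1+X)M_a$ with $X$ traceless. By \eqref{Fv}, the vectors $v_a\xi^\ep_{ab}$ and
$v_b\xi^\ep_{ba}$ are eigenvectors of $F_{ab}$ with eigenvalues $\ep$ and $-\ep$. So $W$ changes by
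$\frac12\tr X\sum_bj_{ab}F_{ab}=0$. The same holds for the second solution, with $F'_{ab}$.

It remains to find the phases. Let $m=\diag(\alpha^-,\alpha^+)$ and $m'$ be the matrices of a link
$a<b$ at the two solutions. We have $M'_{ab}=\pm R_av_a^\dagger\wt v_b^{\,\dagger}R_b$, and then
\eqref{u} gives
\begin{equation}\label{mprime}
m'=\pm R_a\wt m^\dagger R_b=\diag\big(\pm\overline{\alpha^+},\pm\overline{\alpha^-}\big).
\end{equation}
Also $N_a\wt N_b=\pm v_aM'_{ab}\wt v_b$, whence $N_a\wt N_b\,v_au_{ab}=\pm v_au_{ab}\,m'\wt m$. Column
by column this reads
\[
N_a\wt N_b\,v_a\xi^\ep_{ab}=\pm|\alpha^\ep|^2\,v_a\xi^\ep_{ab}.
\]
For $\ep=\tau_{ab}$ the vector $v_a\xi^\ep_{ab}$ is non-zero. Comparison with \eqref{F} and
\eqref{Fv} gives $|\alpha^{\tau_{ab}}|^2=|N_a\cdot N_b|+\rho_{ab}$.

We therefore take $\ep_{ab}=\tau_{ab}$ at the first solution and $\ep_{ab}=-\tau_{ab}$ at the second.
The determinants at null facets drop out of $W$, and the others equal $\pm1$. So
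$2\operatorname{Re}W$ equals $S$ at the first solution and $-S$ at the second, where
\begin{equation}\label{S}
S=\sum_{a<b}j_{ab}\Theta_{ab},\qquad \Theta_{ab}=\tau_{ab}\log\big(|N_a\cdot N_b|+\rho_{ab}\big).
\end{equation}
By \eqref{mprime}, the two values of $e^{2\ii\operatorname{Im}W}$ agree up to a sign $\omega$. Here a
factor $\sqrt{\det v'_a}=\ii$ also produces only a sign, since $\sum_bj_{ab}$ is an integer.

We have arrived at the following result. \emph{For a Lorentzian 4-simplex with spacelike triangles of
commensurable areas and at least one non-null facet, the boundary data defined above give}
\begin{equation}\label{main}
\A(\lambda)=\lambda^{-12}e^{\ii\lambda\phi}
\Big(c\,e^{\ii\lambda\gamma S}+\omega^\lambda c'e^{-\ii\lambda\gamma S}+O(\lambda^{-1})\Big),
\end{equation}
\emph{with $\phi\in\mathbb R$, $\omega=\pm1$ and $c,c'\ne0$. If some facet is null, the gluing
equations have no solution in $G^4$.} Unless $e^{2\ii\gamma S}=\omega$, the two terms cannot cancel
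for all large $\lambda$, and $\limsup\lambda^{12}|\A(\lambda)|>0$.

For non-null facets $\Theta_{ab}$ is the signed dihedral boost angle, and $S$ is the Regge action. If
facet $a$ is null, then $\Theta_{ab}=\tau_{ab}\log|2N_a\cdot N_b|$. This has the form of the corner
term in the gravitational action with null boundaries \cite{LMPS,So}. The sum $S$ does not depend on
the scale of a null normal, because $\sum_b\tau_{ab}j_{ab}=0$. Explicit examples are given in
Appendix \ref{appB}.

\section{A contribution from infinity for non-degenerate data}\label{ex}

We now show that the hypothesis on the graph in Section \ref{loc} cannot be omitted. For $k>1$ define
a 4-simplex $\Delta_k$ by
\begin{equation}\label{Delta}
\nu_a=\tau_a\begin{pmatrix}r_a^2&w_a\\ \bar w_a&1\end{pmatrix},\quad a\le4,\qquad
\nu_5=\begin{pmatrix}8(k+1)&0\\0&0\end{pmatrix},
\end{equation}
where $\tau=(1,1,-1,-1)$, $w=(1,-1,2\ii,-2\ii)$ and $r=(k,k,k+2,k+2)$. Facet 5 is null and the others
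are spacelike. Formula \eqref{areas} gives
\begin{equation}\label{jk}
j_{12}=2k,\quad j_{34}=4k+8,\quad j_{13}=j_{14}=j_{23}=j_{24}=3k+2,\quad j_{a5}=4k+4 .
\end{equation}
Moreover $F_{a5}=\tau_aE(w_a)$, and the $F'_{a5}$ are simultaneously conjugate to
$-\tau_aE(\bar w_a)$, where
\[
E(x)=\begin{pmatrix}-1&2x\\0&1\end{pmatrix}.
\]
The eigenvectors of $E(x)$ are $e_0$ and $(x,1)$.

Multiply the areas of $\Delta_2$ by 4 and those of $\Delta_3$ by 3, so that all $j_{a5}$ become 48.
Remove node 5 from both graphs and keep the matrices $B$ at the other nodes. Join node $a$ of the
first graph to node $\pi(a)$ of the second, where $\pi(1),\dots,\pi(4)=3,4,2,1$. We obtain the dual
graph of a bipyramid over a tetrahedron. It is 3-edge-connected and carries the data of eight
non-degenerate spacelike tetrahedra. We take its two halves as the clusters $V_0$ and $V_1$, and
write $K=K_1$.

By Section \ref{complete}, the inner equations of each half have exactly two solutions. They are
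finite and simple, and they are the restrictions of $v$ and $v'$. Every sequence with $\delta\to0$
accumulates in each half at one of them, and so it accumulates at a solution in $\mathcal Y$. After
multiplying $K$ by constant matrices on both sides, the four remaining equations take the form
\begin{equation}\label{EK}
E(x_a)K=\pm KE(y_a).
\end{equation}
Here $x_a=w_a$ or $\bar w_a$, and $y_a=w_{\pi(a)}$ or $\bar w_{\pi(a)}$, according to whether $v$ or
$v'$ is chosen in the corresponding half. Since $\tau_{\pi(a)}=-\tau_a$, the sign is plus for equal
choices and minus for opposite ones.

An invertible $K$ would preserve the only common eigenline $\C e_0$ and define an affine map sending
$y_a$ to $x_a$. This is impossible, because $|x_1-x_2|/|x_3-x_4|=1/2$, while the same ratio for $y$
equals 2. So there are no finite solutions. For $K$ of rank one, both the image and the kernel must
be $\C e_0$, so $K=e_0e_1^T$. This matrix solves \eqref{EK} exactly for the minus sign. We obtain two
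solutions, and they are simple because \eqref{EK} is linear in $K$.

At both solutions $dW$ vanishes along the variables $h_a$, by the end of Section \ref{sp}. On the four
connecting links the signs $\ep$ are $\tau_a$ up to a common sign, and $\alpha$ is a constant times
$[(x_a,1),K(y_a,1)]$. In the chart $K_{01}=1$ this gives
\[
dW=\pm48\sum_{a=1}^4\tau_a\big(y_a\,dK_{00}-x_a\,dK_{11}-x_ay_a\,dK_{10}\big)=0 .
\]
Indeed, $w_1+w_2=w_3+w_4=0$ and $\sum_a\tau_aw_a\bar w_{\pi(a)}=-2\ii-2\ii+2\ii+2\ii=0$.

For $K=e_0e_1^T$ we have $[\xi,K\xi']=[\xi,e_0][e_0,\xi']$. So on each connecting link $|\alpha|$ is
the product of the quantities $|\alpha|$ of the two removed links, up to a common factor which drops
out by \eqref{balance}. Hence $\operatorname{Re}W$ is the sum of its values for the two simplices. If
$S_k$ is the action \eqref{S} of $\Delta_k$, then $2\operatorname{Re}W=\pm T$ with $T=4S_2-3S_3$.
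Formula \eqref{contr} now gives
\[
\A(\lambda)=\lambda^{-21}\Big(c\,e^{\ii\lambda(\phi+\gamma T)}+c'e^{\ii\lambda(\phi'-\gamma T)}
+O(\lambda^{-1})\Big),\qquad c,c'\ne0,
\]
where the real numbers $\phi,\phi'$ do not depend on $\gamma$. We show in Appendix \ref{appB} that
$T\ne0$. Therefore \emph{these non-degenerate data have no stationary point, and yet
$\limsup\lambda^{21}|\A(\lambda)|>0$ for all $\gamma$ outside a discrete set.}

\appendix

\section{Details of the coherent state estimates}\label{appA}

Here we prove \eqref{T}. With $h=|z_0|^2+\kappa|z_1|^2$, the states \eqref{psi} are
\[
\sqrt{2j+1}\;z_0^{2j}h^{-1-j+\ii\gamma j},\qquad
\sqrt{2j-1}\;\bar z_0^{-2j}h_+^{-1+j+\ii\gamma j}.
\]
Both are of class $C^N$ for $j>N+1$. On the unit sphere, their derivatives of order at most $N$ are
bounded by
\[
C_Nj^{N+1/2}|z_0|^{2j-N},\qquad C_Nj^{N+1/2}\big(h_+/|z_0|^2\big)^{j-1-N},
\]
respectively. For the second bound we use that $|z_0|^2\ge1/2$ on the support. Both expressions are
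exponentially small when $|z_1/z_0|$ is bounded away from zero. This proves the second inequality in
\eqref{T}, and the first one outside the disc $|x|\le1/2$, where $x=z_1/z_0$.

On this disc we have $|\psi^\kappa_j(1,x)|\le C\sqrt j\,e^{-j|x|^2/2}$ and
\[
T_X=V+2\operatorname{Re}(X_{00}+X_{01}x)-2\ii j\,\ell(X_{01}x),
\]
where $V$ is a real vector field independent of $j$. Therefore
$T_X(f\psi^\kappa_j)=(Vf+\beta f+j\theta f)\psi^\kappa_j$, with smooth functions $\beta,\theta$
independent of $j$, and $\theta(0)=0$. It follows that
\[
T_X^N\psi^\kappa_j=\psi^\kappa_j\sum_{k=0}^Nj^kf_{N,k},\qquad
f_{N+1,k}=(V+\beta)f_{N,k}+\theta f_{N,k-1}.
\]
By induction, $f_{N,k}$ vanishes at $x=0$ to order at least $\max(2k-N,0)$, with bounds uniform in
$\|X\|\le1$. The inequality $j^k|x|^{\max(2k-N,0)}e^{-j|x|^2/2}\le C_Nj^{N/2}$ completes the proof.

\section{A check of formula \eqref{S}}\label{appB}

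A Regge action must satisfy the Schl\"afli identity $dS=\sum\Theta_{ab}\,dj_{ab}$. We verify it for
the simplices \eqref{Delta}. With $N_5=\diag(1,0)$ the angles are
\begin{gather*}
\Theta_{12}=\log\frac{k+1}{k-1},\qquad \Theta_{34}=\log\frac{k+4}k,\\
\Theta_{13}=\Theta_{14}=\Theta_{23}=\Theta_{24}=-\tfrac12(\Theta_{12}+\Theta_{34}),\\
\Theta_{15}=\Theta_{25}=-\tfrac12\log(k^2-1),\qquad \Theta_{35}=\Theta_{45}=\tfrac12\log(k^2+4k).
\end{gather*}
Together with \eqref{jk} they give
\[
S_k=6k\log k+2(k+4)\log(k+4)-8(k+1)\log(k+1).
\]
Both $dS_k/dk$ and $\sum\Theta_{ab}\,dj_{ab}/dk$ equal $6\log k+2\log(k+4)-8\log(k+1)$, as required.
Further, $e^{S_2}$ and $e^{S_3}$ are rational numbers, and the prime 7 occurs only in the second.
Hence $T=4S_2-3S_3\ne0$.

The simplest example for \eqref{main} is the future domain of dependence of a regular tetrahedron.
It has one spacelike facet and four null ones. In vector notation, $N_1=(-1,\mathbf 0)$ and
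$N_a=(1,\mathbf n_a)$, where the unit vectors $\mathbf n_a$ satisfy $\mathbf n_a\cdot\mathbf n_b=-1/3$.
The spins are $j_{1a}=3$ and $j_{ab}=1$ for $a,b\ge2$. The angles are $\Theta_{1a}=-\log2$ and
$\Theta_{ab}=\log(8/3)$, so that $S=6\log(2/3)$.

\end{document}
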